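\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pair}[2]{\langle #1|#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}

\title{Scalar products and form factors of the finite XXZ spin-$\frac12$ chain:\\ a proof by row expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the determinant formulas of Kitanine, Maillet and Terras for the scalar products and form factors of the inhomogeneous XXX and XXZ spin-$\frac12$ chains. A scalar product depends on the model only through finitely many values of the vacuum eigenvalues $a$ and $d$. We may therefore pass to a model in which $d$ vanishes at the Bethe roots shifted by $\eta$. At these points the Slavnov matrix is diagonal and the scalar product factorizes. The eigenvalue equation then carries the formula to all other points by row expansion. The proof uses neither Drinfel'd twists nor the Izergin determinant, and makes no rank or genericity assumption.
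\end{abstract}

\section{Introduction}

Spectral expansions of correlation functions are built from the matrix elements of local operators between eigenstates. Few interacting models allow these form factors to be computed at finite size. For the Heisenberg chain, Kitanine, Maillet and Terras \cite{KMT} expressed them as determinants by combining two theorems. The first is Slavnov's formula \cite{Sla} for the scalar product of a Bethe eigenstate with an arbitrary Bethe vector, which they wrote as a Jacobian of the transfer matrix eigenvalue. The second reconstructs the local spins from the monodromy matrix. The reconstruction has elementary proofs \cite{MT,GK}, so the difficulty of the result lies in the scalar product formula. Its known proofs fall roughly into two families.

\medskip

The first family rests on the general theory of scalar products \cite{Kor,KBI} and on Izergin's determinant for the six-vertex model with domain wall boundaries \cite{Ize}. One compares residues, or sums products of such determinants over partitions \cite{Sla,Ovc,Sla18}. Alternatively, one goes from Izergin's determinant to Slavnov's through a sequence of intermediate determinants, by summation in the $F$-basis \cite{KMT} or by interpolation \cite{Whe}.

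The second family starts from the action of the transfer matrix, which gives functional equations for scalar products \cite{Gal}. Liashyk \cite{Lia} identifies the scalar product with a coefficient in the action of $n$ transfer matrices, using the leading term of the Gaudin norm, and then sums this coefficient into a determinant. Belliard and Slavnov \cite{BS} observe that $n+1$ scalar products satisfy a homogeneous linear system, whose solution is given by minors.

The proof in \cite{BS} is the simplest we know and the closest to ours. After the system has been reduced, by an auxiliary Cauchy-type matrix and a contour integral, two problems remain. The system must have rank $n$, a hypothesis that is left to be checked model by model. Its solution must also be normalized. For the periodic chain this is done by setting the free parameters equal to inhomogeneities and quoting Izergin's determinant, which is itself a substantial special case of the formula to be proved.

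\medskip

The purpose of this article is to remove both problems with one device. For a set of Bethe roots $\la$, the argument has three steps:
\begin{itemize}
\item[$i$.] Without changing the scalar product, we change the model so that $d$ vanishes at the points $\nu_j=\la_j+\eta$. The Slavnov matrix at $\nu$ is then diagonal and invertible.
\item[$ii$.] We compute the scalar product at $\nu$. Only one term survives.
\item[$iii$.] We read the eigenvalue equation as the expansion of a determinant along a row. It replaces the free parameters by the $\nu_j$, one at a time.
\end{itemize}
No sum has to be evaluated, and the argument never looks at the inhomogeneities. It applies unchanged to the homogeneous chain, to roots of unity, and to Bethe roots for which the determinant vanishes identically. Izergin's formula comes out as a corollary.

The linear relations of step $iii$ are those of \cite{BS}; we obtain them by linearity from Baxter's difference operator. (Free choices of polynomial bases play a related role for the domain wall partition function in \cite{MPT}.) The freedom to choose $a$ and $d$ is Korepin's generalized model \cite{Kor}, and step $ii$ is an operator form of the freezing in his recursion. What is new, to our knowledge, is the use of this freedom to create a point at which both sides of the formula are trivial.

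\medskip

Section 2 fixes the setting. Section 3 proves the scalar product formula. For completeness, Section 4 proves the reconstruction of local spins and Section 5 derives the form factors. Section 6 concludes. Appendix A verifies a standard $L$-operator, and Appendix B contains the corollary just mentioned.

\section{The inhomogeneous chain and its Yang--Baxter algebra}

Let $\vp(u)=u$ for the XXX chain and $\vp(u)=\sinh u$ for the XXZ chain, and fix $\eta$ with $\vp(\eta)\neq0$. Two points $x,y$ are called \emph{distinct} if $\vp(x-y)\ne0$. The $R$-matrix is
\[
R(u,v)=\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix},\qquad
b(u,v)=\frac{\vp(u-v)}{\vp(u-v+\eta)},\quad c(u,v)=\frac{\vp(\eta)}{\vp(u-v+\eta)} .
\]
The chain with inhomogeneities $\xi_1,\dots,\xi_N$ has monodromy matrix
\[
T(u)=R_{0N}(u,\xi_N)\cdots R_{01}(u,\xi_1)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}
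\]
and transfer matrix $t(u)=A(u)+D(u)$. It satisfies
\begin{equation}\label{RTT}
R_{12}(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u,v).
\end{equation}
The state $\ket0$ with all spins up and its dual satisfy $\pair00=1$ and
\begin{equation}\label{vac}
\begin{aligned}
A(u)\ket0&=a(u)\ket0,& D(u)\ket0&=d(u)\ket0,& C(u)\ket0&=0,\\
\bra0A(u)&=a(u)\bra0,& \bra0D(u)&=d(u)\bra0,& \bra0B(u)&=0,
\end{aligned}
\end{equation}
with $a(u)=1$ and $d(u)=\prod_i b(u,\xi_i)$.

By a \emph{model} we mean any operator matrix $T(u)$, meromorphic in $u$, together with $\ket0$ and $\bra0$, satisfying \eqref{RTT}, \eqref{vac} and $\pair00=1$ for some functions $a,d$. Spectral parameters always avoid the poles of $T$. Since $R$ is symmetric, transposing all operators and exchanging $B$ with $C$ gives a model on the dual space with the same $a$ and $d$. We call it the transposed model.

\medskip

The operators $B(u)$ commute among themselves, and so do the $C(u)$. For a tuple $X$, let $\widehat X_k$ be $X$ with $x_k$ omitted, and put
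\[
\ket X=\prod_k B(x_k)\ket0,\qquad \bra X=\bra0\prod_k C(x_k),\qquad Q_X(u)=\prod_k\vp(x_k-u),
\]
\[
\Delta(X)=\prod_{j<k}\vp(x_k-x_j),\qquad \Delta'(X)=\prod_{j<k}\vp(x_j-x_k).
\]
Let $\mathcal P_n$ be the space of polynomials of degree at most $n$ (XXX), or the span of $e^{(2k-n)u}$, $0\le k\le n$ (XXZ). It has dimension $n+1$. If $X=(x_0,\dots,x_n)$ consists of distinct points, the functions $Q_{\widehat X_j}$ form a Lagrange basis of $\mathcal P_n$, and
\begin{equation}\label{vdm}
\Delta(X)=(-1)^k\,Q_{\widehat X_k}(x_k)\,\Delta(\widehat X_k).
\end{equation}

We use three textbook consequences of \eqref{RTT} and \eqref{vac} \cite{FST,KBI}. The first is
\begin{equation}\label{CB}
[C(u),B(v)]=\frac{\vp(\eta)}{\vp(u-v)}\bigl(A(v)D(u)-A(u)D(v)\bigr).
\end{equation}
The other two are the action formulas of the algebraic Bethe Ansatz. For distinct $x_0,\dots,x_n$,
\begin{align}
A(x_j)\ket{\widehat X_j}&=\sum_{k=0}^n a(x_k)\,\frac{Q_{\widehat X_j}(x_k-\eta)}{Q_{\widehat X_k}(x_k)}\,\ket{\widehat X_k},\label{actA}\\
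D(x_j)\ket{\widehat X_j}&=\sum_{k=0}^n d(x_k)\,\frac{Q_{\widehat X_j}(x_k+\eta)}{Q_{\widehat X_k}(x_k)}\,\ket{\widehat X_k}.\label{actD}
\end{align}
Here $k=j$ gives the usual wanted term, and $k\neq j$ the unwanted ones.

A \emph{Bethe set} is a tuple $\la=(\la_1,\dots,\la_n)$ such that
\begin{equation}\label{bethe}
a(\la_k)\,Q_{\widehat\la_k}(\la_k-\eta)=d(\la_k)\,Q_{\widehat\la_k}(\la_k+\eta),\qquad 1\le k\le n,
\end{equation}
and such that $\vp(\la_j-\la_k)$ and $\vp(\la_j-\la_k+\eta)$ are nonzero for $j\ne k$. The last condition says that $b(\la_j,\la_k)$ is finite and nonzero, as is needed to write the Bethe equations in the form used in \cite{KMT}. For a Bethe set the unwanted terms cancel, in the model and in its transpose. Hence $\ket\la$ and $\bra\la$ are eigenvectors of $t(u)$, with the eigenvalue $\tau$ defined by
\begin{equation}\label{TQ}
\tau(u|\la)\,Q_\la(u)=a(u)\,Q_\la(u-\eta)+d(u)\,Q_\la(u+\eta).
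\end{equation}
By \eqref{bethe}, $\tau(u|\la)$ is regular at $u=\la_k$. Multiplying the equations \eqref{bethe} gives $\prod_k d(\la_k)=\prod_k a(\la_k)$, which is $1$ for the chain.

\medskip

The next two lemmas are the standard facts behind the generalized model \cite{Kor}.

\begin{lemma}\label{values}
If $\la_1,\dots,\la_n,\mu_1,\dots,\mu_n$ are distinct, then $\pair\la\mu$ depends only on these points and on the values of $a$ and $d$ at them. Moreover $\pair\la\mu=\pair\mu\la$.
\end{lemma}

\begin{proof}
For $z$ distinct from the points of $Y$, move $C(z)$ to the right in $C(z)\ket Y$ by \eqref{CB}, and apply \eqref{actA} and \eqref{actD}. The result is a combination of vectors $\ket{Y'}$ with $Y'\subset Y\cup\{z\}$ and $|Y'|=|Y|-1$. Its coefficients involve only the points of $Y\cup\{z\}$ and the values of $a,d$ there. Doing this for $z=\la_1,\dots,\la_n$ in turn proves the first claim. The second follows by comparing the model with its transpose.
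\end{proof}

\begin{lemma}\label{exist}
There is a model in which $a$ and $d$ take any prescribed values at given distinct points $Z=(z_1,\dots,z_\ell)$.
\end{lemma}

\begin{proof}
Interpolate the values of $a$ by an element of $\mathcal P_\ell$ and add a large multiple of $Q_Z$. The sum has nonzero leading coefficient (both extreme coefficients, for XXZ), so it factorizes as $\kappa\prod_{i=1}^\ell\vp(u-\alpha_i)$. In the same way, interpolate the values of $d$ by $\kappa'\prod_{i=1}^\ell\vp(u-\beta_i)$.

For any $\alpha,\beta$, the $L$-operator of arbitrary complex spin \cite{KR}, written out and verified in Appendix A, is a model with $a=\vp(u-\alpha)$ and $d=\vp(u-\beta)$. Take the product of $\ell$ such sites, and multiply it by $\operatorname{diag}(\kappa,\kappa')$, which preserves \eqref{RTT}.
\end{proof}

\section{Scalar products and the Gaudin formula}

Differentiating \eqref{TQ} gives the functions
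\begin{equation}\label{H}
H^\la_j(u):=-Q_\la(u)\,\frac{\partial\tau(u|\la)}{\partial\la_j}
=\frac{\vp(\eta)}{\vp(\la_j-u)}\Bigl(a(u)\,Q_{\widehat\la_j}(u-\eta)-d(u)\,Q_{\widehat\la_j}(u+\eta)\Bigr).
\end{equation}
For a Bethe set they are regular at $u=\la_j$. We now prove Theorem 3.1 of \cite{KMT}, for every model.

\begin{theorem}\label{main}
Let $\la$ be a Bethe set with $n$ elements and let $\mu_1,\dots,\mu_n$ be arbitrary. Then
\begin{equation}\label{slavnov}
\pair\la\mu=\pair\mu\la=\prod_{j=1}^n d(\la_j)\;\frac{\det H^\la_j(\mu_k)}{\Delta'(\la)\,\Delta(\mu)} .
\end{equation}
In particular, for the XXX or XXZ chain with any inhomogeneities,
\begin{equation}\label{jacobian}
\pair\la\mu=\pair\mu\la=\frac{\det\bigl(\partial\tau(\mu_k|\la)/\partial\la_j\bigr)}{\det\bigl(1/\vp(\mu_k-\la_j)\bigr)} .
\end{equation}
Where a denominator vanishes, the formulas are understood by continuity in $\mu$.
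\end{theorem}

\begin{proof}
Write $H_j=H_j^\la$, $\tau(u)=\tau(u|\la)$ and $\nu_j=\la_j+\eta$. All expressions are meromorphic in $\mu$, so we may assume that the $3n$ points of $\la,\mu,\nu$ are distinct. By Lemma \ref{values} it is enough to treat $\pair\la\mu$.

\medskip
\noindent\emph{Step $i$: change of model.}
By Lemma \ref{exist} there is a model with the same values of $a$ and $d$ on $\la\cup\mu$, and with
\[
a(\nu_k)=1,\qquad d(\nu_k)=0,\qquad 1\le k\le n .
\]
Passing to it changes neither the Bethe equations nor, by Lemma \ref{values}, either side of \eqref{slavnov}. We work in this model from now on. By \eqref{H},
\begin{equation}\label{diag}
H_j(\nu_k)=-\delta_{jk}\,Q_{\widehat\la_j}(\la_j),\qquad Q_{\widehat\la_j}(\la_j)\ne0 .
\end{equation}
Thus $\det H_j(\nu_k)=(-1)^n\Delta'(\la)\Delta(\nu)$, and the right-hand side of \eqref{slavnov}, with $\nu$ in place of $\mu$, equals $(-1)^n\prod_j d(\la_j)$.

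\medskip
\noindent\emph{Step $ii$: the formula holds at $\nu$.}
For $Y\subset\nu$ and $z\in(\la\cup\nu)\setminus Y$, the unwanted terms in \eqref{actD} vanish:
\[
D(z)\ket Y=d(z)\,\frac{Q_Y(z+\eta)}{Q_Y(z)}\,\ket Y .
\]
This is zero if $z\in\nu$, and also if $z=\la_j$ with $\nu_j\in Y$.

Let $\nu_j\in Y$. Write $\ket Y$ with $B(\nu_j)$ next to the vacuum, and move $C(\la_j)$ to the right. For $k\ne j$, both terms of the commutator $[C(\la_j),B(\nu_k)]$ in \eqref{CB} give zero, by what we just observed. The last commutator acts on $\ket0$ as $-d(\la_j)$. Hence
\[
C(\la_j)\ket Y=-d(\la_j)\,\ket{Y\setminus\nu_j},\qquad\text{and so}\qquad \pair\la\nu=(-1)^n\prod_j d(\la_j).
\]

\medskip
\noindent\emph{Step $iii$: row expansion.}
Introduce Baxter's operator
\[
(\mathcal DP)(u)=a(u)P(u-\eta)+d(u)P(u+\eta)-\tau(u)P(u).
\]
Let $X=(x_0,\dots,x_n)$ be distinct points of $\mu\cup\nu$. By \eqref{actA} and \eqref{actD}, the eigenvalue equation $\bra\la\bigl(t(x_j)-\tau(x_j)\bigr)\ket{\widehat X_j}=0$ reads
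\[
\sum_{k=0}^n\frac{(\mathcal DP)(x_k)}{Q_{\widehat X_k}(x_k)}\,\pair\la{\widehat X_k}=0
\qquad\text{with } P=Q_{\widehat X_j}.
\]
These $P$ span $\mathcal P_n$, so the relation holds for every $P\in\mathcal P_n$. Take $P=-\partial Q_\la/\partial\la_j$. The derivative of \eqref{TQ} with respect to $\la_j$ says precisely that $\mathcal DP=H_j$. By \eqref{vdm}, the antisymmetric function $W(Y)=\Delta(Y)\pair\la Y$ therefore satisfies
\begin{equation}\label{laplace}
\sum_{k=0}^n(-1)^k\,H_j(x_k)\,W(\widehat X_k)=0,\qquad 1\le j\le n .
\end{equation}
The function $\det H_i(y_k)$ satisfies \eqref{laplace} too, since the sum is then a determinant with a repeated row. Hence so does
\[
E(Y)=\Delta(Y)\pair\la Y-\frac{\prod_i d(\la_i)}{\Delta'(\la)}\,\det H_i(y_k).
\]

We show that $E(Y)=0$ for every $n$-element $Y\subset\mu\cup\nu$, by induction on $|Y\cap\mu|$. Steps $i$ and $ii$ give $E(\nu)=0$. If $Y\ne\nu$, choose $\nu_j\notin Y$ and apply \eqref{laplace} to $X=(\nu_j,Y)$. By \eqref{diag},
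\[
H_j(\nu_j)\,E(Y)=\sum_{k:\;y_k\in\mu}(-1)^{k+1}H_j(y_k)\,E(\nu_j,\widehat Y_k).
\]
The right-hand side vanishes by induction, and $H_j(\nu_j)\ne0$. Thus $E(\mu)=0$, which is \eqref{slavnov}.

\medskip
Finally, \eqref{jacobian} follows from \eqref{H}, from $\prod_jd(\la_j)=1$, and from Cauchy's determinant $\det\bigl(1/\vp(\mu_k-\la_j)\bigr)=(-1)^n\Delta'(\la)\Delta(\mu)/\prod_kQ_\la(\mu_k)$.
\end{proof}

The norm is the case $\mu=\la$. By \eqref{H} and \eqref{bethe}, $H^\la_j(\la_k)$ is $-\vp(\eta)$ times the $\la_j$-derivative of the left-hand side minus the right-hand side of the $k$-th Bethe equation. For the chain this gives the Gaudin formula \cite{Kor}:
\[
\pair\la\la=\vp(\eta)^n\prod_{j\ne k}\frac{\vp(\la_j-\la_k+\eta)}{\vp(\la_j-\la_k)}\;
\det\left(-\frac{\partial}{\partial\la_j}\ln\frac{a(\la_k)\,Q_{\widehat\la_k}(\la_k-\eta)}{d(\la_k)\,Q_{\widehat\la_k}(\la_k+\eta)}\right).
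\]

\section{The quantum inverse problem for local spins}

We return to the chain. We assume $\vp(\xi_i-\xi_j+\eta)\ne0$ for all $i,j$, so that the matrices $T(\xi_m)$ are defined; equal inhomogeneities are allowed. The following statement contains Theorem 4.1 of \cite{KMT}. Its proof is a variant of those in \cite{MT,GK}.

\begin{theorem}\label{inverse}
For any $2\times2$ matrices $x^{(1)},\dots,x^{(N)}$,
\begin{equation}\label{prod}
\tr_0\bigl(x^{(1)}_0T(\xi_1)\bigr)\cdots\tr_0\bigl(x^{(N)}_0T(\xi_N)\bigr)=x^{(1)}_1\cdots x^{(N)}_N .
\end{equation}
In particular, for $x=\sigma^-,\sigma^+,\sigma^z$ and $O=B,\,C,\,A-D$ respectively,
\begin{equation}\label{rec}
x_m=\prod_{i<m}t(\xi_i)\cdot O(\xi_m)\cdot\prod_{i>m}t(\xi_i).
\end{equation}
\end{theorem}

\begin{proof}
Write $R_{jk}=R_{jk}(\xi_j,\xi_k)$, so that $R_{jk}R_{kj}=1$. The factor $R_{0m}(\xi_m,\xi_m)$ of $T(\xi_m)$ is the permutation of the spaces $0$ and $m$, whose partial trace is $1$. Hence
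\[
\tr_0\bigl(x_0T(\xi_m)\bigr)=R_{m,m-1}\cdots R_{m1}\;x_m\;R_{mN}\cdots R_{m,m+1}.
\]
We claim that the first $m$ factors in \eqref{prod} multiply to $x^{(1)}_1\cdots x^{(m)}_m\,U_m$, where $U_m$ is the product, from left to right, of $R_{jN}\cdots R_{j,m+1}$ for $j=1,\dots,m$. Indeed, in $U_{m-1}$ the factors $R_{1m},\dots,R_{m-1,m}$ can be moved to the right end, since they pass only operators acting on other spaces. There they cancel $R_{m,m-1}\cdots R_{m1}$. What remains of $U_{m-1}$ commutes with $x^{(m)}_m$, and the claim follows by induction. Since $U_N=1$, we obtain \eqref{prod}.
\end{proof}

\section{Form factors}

Let $\la$ and $\mu$ be Bethe sets of the chain, with $|\la|=n$. In the XXZ case, roots are taken in the strip $-\pi/2<\operatorname{Im}u\le\pi/2$. Fix a site $m$, write $\xi=\xi_m$, and put
\[
\phi_m(\la)=\prod_{i=1}^m\prod_{k=1}^n b^{-1}(\la_k,\xi_i),\qquad
\rho=\frac{Q_\mu(\xi-\eta)}{Q_\la(\xi-\eta)},\qquad
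p_j=\frac{\vp(\eta)}{\vp(\mu_j-\xi)\,\vp(\mu_j-\xi+\eta)} .
\]
Since $a(\xi_i)=1$ and $d(\xi_i)=0$, we have
\[
\tau(\xi|\la)=\frac{Q_\la(\xi-\eta)}{Q_\la(\xi)},\qquad
H^\mu_j(\xi)=Q_\mu(\xi-\eta)\,p_j,\qquad
\phi_m(\la)=\prod_{i\le m}\tau(\xi_i|\la).
\]
Also $\phi_N(\la)=\prod_kd(\la_k)^{-1}=1$. So \eqref{rec} gives
\begin{equation}\label{ff}
\bra\mu x_m\ket\la=\frac{\phi_{m-1}(\mu)}{\phi_m(\la)}\,\bra\mu O(\xi)\ket\la
=\frac{\phi_{m-1}(\mu)}{\phi_{m-1}(\la)}\,\frac{Q_\la(\xi)}{Q_\la(\xi-\eta)}\,\bra\mu O(\xi)\ket\la .
\end{equation}
The two propositions below are Propositions 5.1 and 5.2 of \cite{KMT}.

\subsection{The operators $\sigma^-_m$ and $\sigma^+_m$}

\begin{prop}
Let $|\mu|=n+1$. Define a matrix of size $n+1$ by $H^-_{jk}=H^\mu_j(\la_k)$ for $k\le n$ and $H^-_{j,n+1}=p_j$. Then
\begin{align*}
\bra\mu\sigma^-_m\ket\la&=\frac{\phi_{m-1}(\mu)}{\phi_{m-1}(\la)}\;\rho\;\frac{\det H^-}{\Delta(\mu)\,\Delta'(\la)},\\
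\bra\la\sigma^+_m\ket\mu&=\frac{\phi_m(\la)\,\phi_{m-1}(\la)}{\phi_m(\mu)\,\phi_{m-1}(\mu)}\;\bra\mu\sigma^-_m\ket\la .
\end{align*}
\end{prop}

\begin{proof}
Apply Theorem \ref{main} to the Bethe set $\mu$ and the tuple $(\la,\xi)$:
\[
\bra\mu B(\xi)\ket\la=\bra\la C(\xi)\ket\mu=\frac{Q_\mu(\xi-\eta)\,\det H^-}{\Delta'(\mu)\,\Delta(\la,\xi)} .
\]
The denominator equals $Q_\la(\xi)\Delta(\mu)\Delta'(\la)$. Both formulas now follow from \eqref{ff}, used for the second with $\la$ and $\mu$ exchanged.
\end{proof}

\subsection{The operator $\sigma^z_m$}

\begin{prop}
Let $|\mu|=n$, $H_{jk}=H^\mu_j(\la_k)$ and $P_{jk}=p_j\,Q_\la(\la_k-\eta)$. Then
\[
\bra\mu\sigma^z_m\ket\la=\frac{\phi_{m-1}(\mu)}{\phi_{m-1}(\la)}\;\rho\;\frac{\det(H-2P)}{\Delta'(\mu)\,\Delta(\la)} .
\]
\end{prop}

\begin{proof}
Use \eqref{actA} with $X=(\xi,\la)$, and evaluate each term by Theorem \ref{main}. By \eqref{vdm}, the sum is the first-row expansion of a bordered determinant:
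\begin{align*}
\bra\mu A(\xi)\ket\la
&=\frac1{\Delta'(\mu)\,Q_\la(\xi)\,\Delta(\la)}
\det\begin{pmatrix}Q_\la(\xi-\eta)&Q_\la(\la_k-\eta)\\ Q_\mu(\xi-\eta)\,p_j&H_{jk}\end{pmatrix}\\
&=\tau(\xi|\la)\,\frac{\det(H-\rho P)}{\Delta'(\mu)\,\Delta(\la)} .
\end{align*}
Now $A-D=2A-t$, and $P$ has rank at most one, so
\[
2\det(H-\rho P)-\det H=\rho\det(H-2P)+(1-\rho)\det H .
\]
In view of \eqref{ff}, it remains to show that $(1-\rho)\det H=0$. If the sets $\la$ and $\mu$ coincide, then $\rho=1$.

Otherwise $\det H=0$, which is the usual orthogonality of Bethe states. Indeed, $Q_\mu$ and the $\partial Q_\mu/\partial\mu_j$ form a basis of $\mathcal P_n$, as one sees by evaluating them at the $\mu_k$. Write $Q_\la=c_0Q_\mu-\sum_jc_j\,\partial Q_\mu/\partial\mu_j$, where $c_1,\dots,c_n$ are not all zero. Applying the Baxter operator of $\mu$ gives
\[
\sum_jc_jH^\mu_j(u)=\bigl(\tau(u|\la)-\tau(u|\mu)\bigr)\,Q_\la(u).
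\]
The right-hand side vanishes at every $\la_k$, so the rows of $H$ are linearly dependent.
\end{proof}

\section{Conclusion}

The scalar product formula, and with it the form factors of the finite chain, follow from the action formulas of the algebraic Bethe Ansatz and from the freedom to choose $a$ and $d$ away from the given parameters. The Jacobian appears because Baxter's operator sends $\partial Q/\partial\la_j$ to $Q\,\partial\tau/\partial\la_j$. The rank and the normalization are settled together, at the single tuple $\la+\eta$.

It would be interesting to know whether such auxiliary points can be found for open chains and for the eight-vertex model, where linear systems for scalar products are also available.

\appendix
\section{The $L$-operator of arbitrary spin}

On the space with basis $e_0,e_1,\dots$, put $\alpha_k=\alpha+k\eta$, $\beta_k=\beta-k\eta$ and
\[
A(u)e_k=\vp(u-\alpha_k)e_k,\quad D(u)e_k=\vp(u-\beta_k)e_k,\quad Be_k=e_{k+1},\quad Ce_k=\gamma_ke_{k-1},
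\]
where $\gamma_k=\vp(k\eta)\,\vp(\beta-\alpha-(k-1)\eta)$. With $\ket0=e_0$ and $\bra0$ the coefficient of $e_0$, the conditions \eqref{vac} hold with $a=\vp(u-\alpha)$ and $d=\vp(u-\beta)$.

The sixteen entries of \eqref{RTT} follow from the identity
\begin{equation}\label{three}
\vp(x+z)\vp(y)-\vp(x)\vp(y-z)=\vp(z)\vp(x+y).
\end{equation}
Six of them hold trivially, because $A$ and $D$ are diagonal and $B$ and $C$ are constant. Eight exchange $A$ or $D$ with $B$ or $C$. On basis vectors these are \eqref{three} with $z=\eta$, $x=u-v$, and $y$ one of $\alpha_{k+1}-u$, $v-\alpha_k$, $v-\beta_{k+1}$, $\beta_k-u$. The last two are \eqref{CB}. By \eqref{three}, both sides of \eqref{CB} multiply $e_k$ by $\gamma_{k+1}-\gamma_k=\vp(\eta)\,\vp(\beta_k-\alpha_k)$.

\section{The domain wall partition function}

This appendix is not used above. Take generic distinct points $\la,\mu$ with $d(\mu_k)=0$ for all $k$. Then $D(z)$ acts diagonally on the vectors $\ket Y$ with $Y\subset\mu$, and the second term of \eqref{CB} drops out of the computation in Lemma \ref{values}. So $\pair\la\mu$ does not involve the values $a(\la_j)$. By Lemma \ref{exist} these can be changed so that \eqref{bethe} holds. Therefore \eqref{slavnov} is valid in this case without the Bethe equations.

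Now take the chain with $N=n$, generic inhomogeneities and $\mu=(\xi_1,\dots,\xi_N)$. By \eqref{prod}, $\ket\mu$ is the state with all spins down. Formula \eqref{slavnov} becomes Izergin's formula \cite{Ize}:
\[
\bra0\prod_{j=1}^NC(\la_j)\ket{\!\downarrow\cdots\downarrow}
=\frac{\prod_{j,k}\vp(\la_j-\xi_k)}{\Delta'(\la)\,\Delta(\xi_1,\dots,\xi_N)}\,
\det\frac{\vp(\eta)}{\vp(\la_j-\xi_k)\,\vp(\la_j-\xi_k+\eta)} .
\]

\begin{thebibliography}{99}

\bibitem{KMT} N. Kitanine, J. M. Maillet, V. Terras, \emph{Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain}, Nucl. Phys. B 554 (1999) 647.

\bibitem{Sla} N. A. Slavnov, \emph{Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. 79 (1989) 502.

\bibitem{MT} J. M. Maillet, V. Terras, \emph{On the quantum inverse scattering problem}, Nucl. Phys. B 575 (2000) 627, hep-th/9911030.

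\bibitem{GK} F. G\"ohmann, V. E. Korepin, \emph{Solution of the quantum inverse problem}, J. Phys. A 33 (2000) 1199, hep-th/9910253.

\bibitem{Kor} V. E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. 86 (1982) 391.

\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov, A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

\bibitem{Ize} A. G. Izergin, \emph{Partition function of the six-vertex model in a finite volume}, Sov. Phys. Dokl. 32 (1987) 878.

\bibitem{Ovc} A. A. Ovchinnikov, \emph{Direct proof for the scalar product with Bethe eigenstate in spin chains}, math-ph/0012042.

\bibitem{Sla18} N. A. Slavnov, \emph{Algebraic Bethe ansatz}, arXiv:1804.07350.

\bibitem{Whe} M. Wheeler, \emph{An Izergin--Korepin procedure for calculating scalar products in six-vertex models}, Nucl. Phys. B 852 (2011) 468, arXiv:1104.2113.

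\bibitem{Gal} W. Galleas, \emph{Scalar product of Bethe vectors from functional equations}, arXiv:1211.7342.

\bibitem{Lia} A. Liashyk, \emph{New approach to scalar products of Bethe vectors}, arXiv:1907.11875.

\bibitem{BS} S. Belliard, N. A. Slavnov, \emph{Why scalar products in the algebraic Bethe ansatz have determinant representation}, JHEP 10 (2019) 103, arXiv:1908.00032.

\bibitem{MPT} M. D. Minin, A. G. Pronko, V. O. Tarasov, \emph{Construction of determinants for the six-vertex model with domain wall boundary conditions}, arXiv:2304.01824.

\bibitem{FST} L. D. Faddeev, E. K. Sklyanin, L. A. Takhtajan, \emph{Quantum inverse problem method. I}, Theor. Math. Phys. 40 (1979) 688.

\bibitem{KR} P. P. Kulish, N. Yu. Reshetikhin, \emph{Quantum linear problem for the sine-Gordon equation and higher representations}, J. Sov. Math. 23 (1983) 2435.

\end{thebibliography}
\end{document}
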